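\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\gap}{{\rm gap}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\bb}{\partial}
\newcommand{\vare}{\varepsilon}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\nn}{\mathbf{n}}

\title[Boundary terms for the simplicial volume]{Sharp boundary terms for the simplicial volume of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an orientable complete finite-volume hyperbolic $n$-manifold with geodesic boundary, $n\geq 3$. Frigerio and Pagliantini showed that, for compact boundary, the gap $v_n-\vol(M)/\|M\|$ tends to zero with $r=\vol(\bb M)/\vol(M)$. We prove the linear estimate $v_n\|M\|\leq \vol(M)+C_n\vol(\bb M)$, with $C_n$ explicit and with no compactness assumption. Its order is optimal in every dimension.

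For $n\geq4$, Bucher, Frigerio and Pagliantini bounded the gap from below by a multiple of $r$, and they left the case $n=3$ open. We show that their bound is false in dimension three, and that the correct lower bound is quadratic in $r$. Up to universal factors, every value between $r^2$ and $r$ is the gap of a compact $3$-manifold.
\end{abstract}

\maketitle

\section{Preliminaries and statements}

All chains have real coefficients. For a topological pair $(X,Y)$, the singular simplices not contained in $Y$ form a basis of $C_*(X,Y)$, and $\|\cdot\|$ denotes the associated $\ell^1$-norm. The seminorm of a homology class is the infimum of the norms of its representatives.

\subsection{Simplicial volume}
Let $n\geq3$. A \emph{hyperbolic $n$-manifold} will be connected, oriented, complete, of finite volume, and with totally geodesic boundary. The boundary may be empty or non-compact. Such a manifold $M$ has a natural compactification $\overline M$, obtained by adding a copy of the cross-section at the end of each cusp. We write $v_n$ for the volume of the regular ideal $n$-simplex, with $v_2=\pi$.

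\begin{defn}
The \emph{simplicial volume} $\|M\|$ is the seminorm of the fundamental class of $(\overline M,\bb\overline M)$ \cite{Gr,Th}. We also set
$$
\Delta(M)=\|M\|-\frac{\vol(M)}{v_n},\qquad
\gap(M)=v_n-\frac{\vol(M)}{\|M\|},\qquad
r(M)=\frac{\vol(\bb M)}{\vol(M)}.
$$
\end{defn}

\subsection{The effect of the boundary}
Gromov and Thurston proved that $\Delta(M)=0$ if $\bb M=\emptyset$. In particular $\|\bb M\|=\vol(\bb M)/v_{n-1}$ when $\bb M$ is compact. Jungreis \cite{Ju} and Kuessner \cite{Ku} proved that $\Delta(M)>0$ if $\bb M$ is compact and non-empty. Two later results compare the gap with the size of the boundary.

\begin{teo}[Frigerio, Pagliantini \cite{FP}]\label{FP:teo}
Given $n\geq 3$ and $\eta>0$, there is $k>0$ such that $\gap(M)\leq\eta$ for all hyperbolic $n$-manifolds with compact boundary and $r(M)\leq k$.
\end{teo}

\begin{teo}[Bucher, Frigerio, Pagliantini \cite{BFP2}]\label{BFP:teo}
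Given $n\geq4$, there is $\eta_n>0$ such that $\Delta(M)\geq\eta_n\vol(\bb M)$ for all compact hyperbolic $n$-manifolds.
\end{teo}

Whether Theorem~\ref{BFP:teo} holds for $n=3$ is left open in \cite{BFP2}. The three-dimensional estimates of \cite{BFP1,BFP2} improve on $\Delta(M)>0$ only when $r(M)>4\pi/(7v_3)\approx1.77$.

Our main result makes Theorem~\ref{FP:teo} linear and removes its compactness hypothesis.

\begin{teo}\label{main:teo}
Let $n\geq3$ and $C_n=\frac{n+1}{2}(1+\log 4n)$. Every hyperbolic $n$-manifold satisfies
$$
\|M\|\leq\frac{\vol(M)+C_n\vol(\bb M)}{v_n}.
$$
In particular $\gap(M)\leq C_nv_n\,r(M)$.
\end{teo}

For instance, $C_3<7$. In the opposite direction we prove the following.

\begin{teo}\label{lower:teo}
Let $M$ be a hyperbolic $n$-manifold with compact non-empty boundary.
\begin{enumerate}
\item If $n=3$, then $\|M\|\cdot\Delta(M)\geq\|\bb M\|^2/64$.
\item If $n\geq4$, then $\Delta(M)\geq \frac{\delta_n}{n+1}\|\bb M\|$, where $\delta_n>0$ depends only on $n$.
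\end{enumerate}
\end{teo}

Part (2) only extends Theorem~\ref{BFP:teo} to cusped manifolds, and it rests on the same idea. Together with Theorem~\ref{main:teo}, it shows that $\Delta(M)$ is comparable to $\vol(\bb M)$ when $n\geq4$. The next result shows that this fails for $n=3$. We write $x\asymp y$ if $x/y$ lies between two positive universal constants.

\begin{teo}\label{ex:teo}
There are compact hyperbolic $3$-manifolds $M_{w,k}$, indexed by integers $w\geq3$ and $k\geq1$, whose boundaries all have the same positive area, and such that
$$
\vol(M_{w,k})\asymp w+k,\qquad \Delta(M_{w,k})\asymp \frac1w .
$$
\end{teo}

Letting $w\to\infty$ disproves Theorem~\ref{BFP:teo} in dimension three. The three theorems determine the possible orders of magnitude of the gap.

\begin{cor}\label{cor:cor}
Consider hyperbolic $n$-manifolds with compact non-empty boundary, for a fixed $n\geq3$.
\begin{enumerate}
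\item A sequence satisfies $\vol(M_i)/\|M_i\|\to v_n$ if and only if $r(M_i)\to0$.
\item There is $c_n>0$ such that, whenever $r=r(M)\leq1$,
$$
c_n r\leq \gap(M)\leq C_nv_n r\quad(n\geq4),\qquad
c_3r^2\leq\gap(M)\leq C_3v_3r\quad(n=3).
$$
\item If $0<s\leq1$ and $s^2\leq t\leq s$, some compact hyperbolic $3$-manifold has $r(M)\asymp s$ and $\gap(M)\asymp t$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), divide the inequalities of Theorems~\ref{main:teo} and~\ref{lower:teo} by $\vol(M)$, or by its square. For (2), note also that $\gap(M)=v_n\Delta(M)/\|M\|$, and that $1\leq v_n\|M\|/\vol(M)\leq1+C_n$ when $r\leq1$. For (3), take $M_{w,k}$ with $w=\lceil3s/t\rceil$ and $k=\lceil1/s\rceil$.
\end{proof}

For compact manifolds of dimension at least four, (1) is due to \cite{BFP2}. We do not claim that the multiplicative constants above are optimal.

\subsection{Strategy of the proofs}
As in \cite{FP}, the upper bound comes from Thurston's smearing of a large regular simplex, discretized in the spirit of \cite{LS}. The estimate in \cite{FP} counts every simplex near the boundary with full weight, and the resulting error grows exponentially with the edge length. We replace each vertex lying beyond the boundary with a probability measure on the boundary. Most simplices centred outside $M$ then have two almost equal vertices, so they almost vanish as alternating chains. This device is a form of Gromov's diffusion of chains \cite{Gr}. It is described in Section~\ref{smear:sec} and exploited in Section~\ref{main:sec}.

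The lower bounds are proved in Section~\ref{lower:sec}. We extend the volume cocycle of $\bb M$ to a cochain on $M$ whose coboundary is small on almost regular simplices. In dimension three this uses the fact that, at a vertex of an almost regular tetrahedron, the normals of the three faces almost sum to zero.

The examples of Section~\ref{ex:sec} come from manifolds tiled by regular ideal tetrahedra. The exceptional behaviour of efficient cycles on such manifolds is studied in \cite{Ju,Ku,FGM}.

\section{Geometric background}

\subsection{Cusps and universal covering}
We refer to \cite{Ko,FP} for the following facts. Write $M=\Gamma\backslash\Mt$, where $\Mt\subseteq\HH^n$ is convex and is bounded by disjoint hyperplanes. Each boundary hyperplane $P$ bounds a closed half-space $H_P$ disjoint from the interior of $\Mt$. The nearest point projection $p\colon\HH^n\to\Mt$ is $1$-Lipschitz, and on $H_P$ it is the orthogonal projection to $P$. The complement of the interior of $M$ in $\Gamma\backslash\HH^n$ is $\bb M\times[0,\infty)$, with volume element $\cosh^{n-1}t\;d\vol_{\bb M}\,dt$.

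Fix disjoint closed cusp neighbourhoods, and let $E$ be their union with $\bb M$. If $\bb M$ is compact, we take them disjoint from $\bb M$. The pair $(M,E)$ is homotopy equivalent to $(\overline M,\bb\overline M)$. The cusps lift to sets $B\cap\Mt$, where $B$ ranges over a $\Gamma$-invariant family of horoballs. These sets and the boundary hyperplanes are convex, and we call them \emph{peripheral}.

The closed $t$-neighbourhood of a set $Y$ is denoted by $N_t(Y)$.

\subsection{Geodesic simplices}
Every geodesic $n$-simplex has volume at most $v_n$ \cite{HM}. An ideal tetrahedron with dihedral angles $\alpha,\beta,\gamma$ has $\alpha+\beta+\gamma=\pi$ and volume $\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$, where $\Lambda(x)=-\int_0^x\log|2\sin u|\,du$. This volume is a concave function on the triangle of admissible angles, and it vanishes on the boundary of the triangle \cite{Ri}.

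\begin{lemma}\label{ideal:lemma}
If an ideal tetrahedron $T$ has dihedral angles $\alpha,\beta,\gamma$, then
$$
1-\frac{\vol(T)}{v_3}\geq\Big(\frac{\alpha-\pi/3}{2\pi/3}\Big)^2,\qquad
\frac{\vol(T)}{v_3}\geq\frac3\pi\min\{\alpha,\beta,\gamma\}.
$$
\end{lemma}

\begin{proof}
By concavity, $\vol(T)\leq h(\alpha)=\Lambda(\alpha)+2\Lambda(\frac{\pi-\alpha}2)$. We have $h(\pi/3)=v_3$, $h(\pi)=0$ and $h'(\alpha)=-\log(2\sin\frac\alpha2)$. Thus $h'(\pi/3)=0$, and $-h''=\frac12\cot\frac\alpha2$ is decreasing. By Taylor's formula with integral remainder, $(v_3-h(\alpha))/(\alpha-\pi/3)^2$ is decreasing. Its value at $\pi$ gives the first inequality.

For the second, write $(\alpha,\beta,\gamma)$ as a convex combination of the centre of the triangle, with weight $\frac3\pi\min\{\alpha,\beta,\gamma\}$, and of a boundary point.
\end{proof}

\begin{lemma}\label{big:lemma}
There are constants $\delta_n\in(0,1)$ and $r_0,R_0>0$ such that the following holds for every $n$-simplex $\sigma$ with $\vol(\sigma)\geq(1-\delta_n)v_n$.
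\begin{enumerate}
\item If $n\geq4$, all the dihedral angles of $\sigma$ lie in $(\pi/3,\pi/2)$.
\item If $n=3$, the inradius of $\sigma$ is at least $r_0$, and the incentre of $\sigma$ is within distance $R_0$ of the incentres of its faces.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is recorded in \cite[Section 3]{BFP2} and proved in \cite{FFM}.

For (2), suppose that $\vol(\sigma_j)\to v_3$, and enclose $\sigma_j$ in an ideal tetrahedron $T_j$. By Lemma~\ref{ideal:lemma}, after applying isometries, $T_j$ converges to a regular ideal tetrahedron $T$. Every subsequential limit of the $\sigma_j$ in $\overline{\HH^3}$ equals $T$, since otherwise $T_j\setminus\sigma_j$ would contain a fixed ball for infinitely many $j$. The conclusion follows because the incentre and inradius of a non-degenerate simplex depend continuously on its vertices in $\overline{\HH^3}$ \cite{FFM}.
\end{proof}

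\section{Alternating chains and smearing}\label{smear:sec}

\subsection{Alternating chains}
Consider the vector space of finitely supported signed measures on $\Mt$, and identify a point with its Dirac mass. The $(k+1)$-st exterior power of this space is spanned by the elements $x_0\wedge\dots\wedge x_k$. It carries the corresponding $\ell^1$-norm and the usual simplicial differential. Let $\mathcal C_k$ be its quotient by the action of $\Gamma$ and by those $x_0\wedge\dots\wedge x_k$ whose vertices lie in a single peripheral set. We give $\mathcal C_k$ the quotient norm.

For probability measures $\mu_i$, the boundary of $\mu_0\wedge\dots\wedge\mu_k$ is given by the same formula as for points. Moreover
\begin{equation}\label{wedge:eq}
\|\mu_0\wedge\dots\wedge\mu_k\|\leq\min\{1,\|\mu_i-\mu_j\|\}\qquad(i\neq j),
\end{equation}
because replacing $\mu_i$ with $\mu_i-\mu_j$ does not change the product.

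Let $f$ be a bounded Borel function on $M$ which vanishes on $E$. Lift it to $\Mt$ and extend it by zero to $\HH^n$. Let $c_f(x_0,\dots,x_n)$ be the integral of $f\,d\vol$ over the oriented geodesic simplex with these vertices. Then $c_f$ is a bounded, alternating, $\Gamma$-invariant cocycle on $\HH^n$, which we extend multilinearly to measures. It vanishes on tuples contained in one $H_P$ or in one of the horoballs, so it is defined on $\mathcal C_n$.

We also evaluate $c_f$ on a singular simplex of $M$, by using the vertices of a lift. Straightening is chain homotopic to the identity on $(M,\bb M)$, and on $(M,E)$ when $\bb M$ is compact. Hence, in that case,
\begin{equation}\label{degree:eq}
c_f(z)=\int_Mf\,d\vol\qquad\text{for every fundamental cycle $z$ of }(M,E).
\end{equation}
This is immediate for smooth $f$ compactly supported in $M\setminus E$. The general case follows, since both sides are integrals of $f$ against finite measures.

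Until the end of this section, $f$ is smooth, compactly supported in $M\setminus E$, and of integral one.

\begin{lemma}\label{class:lemma}
If $\zeta\in\mathcal C_n$ is a cycle, then $|c_f(\zeta)|\cdot\|M\|\leq\|\zeta\|$.
\end{lemma}

\begin{proof}
Send $x_0\wedge\dots\wedge x_k$ to the signed average of the projections to $M$ of the $(k+1)!$ straight simplices with these vertices. Peripheral sets are convex, so this defines a chain map $\mathcal C_*\to C_*(M,E)$, and it does not increase norms. Integrating $f\,d\vol$ shows that the image of $\zeta$ represents $c_f(\zeta)$ times the fundamental class.
\end{proof}

\subsection{Diffusions}
A \emph{diffusion} is a $\Gamma$-equivariant map $\mu$ from a $\Gamma$-invariant subset of $\HH^n$ to the finitely supported probability measures on $\Mt$, such that $\mu(x)$ is supported in $P$ whenever $x\in H_P$. Given a diffusion, put
$$
h(x_0,\dots,x_{n-1})=\sum_{j=0}^{n-1}(-1)^jc_f\big(x_0,\dots,x_j,\mu(x_j),\dots,\mu(x_{n-1})\big).
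$$
This function is $\Gamma$-invariant and bounded, and it vanishes on tuples contained in one $H_P$. Since $c_f$ is a cocycle, the prism formula gives
\begin{equation}\label{prism:eq}
c_f(\mu(x_0),\dots,\mu(x_n))-c_f(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^ih(x_0,\dots,\widehat{x_i},\dots,x_n).
\end{equation}

We now construct the diffusion needed for Theorem~\ref{main:teo}. In $\HH^{n-1}$, the ratio between the area of a sphere and the volume of the enclosed ball tends to $n-2$ as the radius grows. Fix a radius $\rho$ for which this ratio is at most $n-1$. For $y$ in a boundary hyperplane $P$, let $\lambda_y$ be the normalized volume on the ball of $P$ with centre $y$ and radius $\rho$. Then
\begin{equation}\label{lip:eq}
\|\lambda_y-\lambda_{y'}\|\leq(n-1)\,d(y,y')\qquad(y,y'\in P).
\end{equation}
Indeed, if $d(y,y')=s$, the symmetric difference of the two balls lies between the spheres of radii $\rho\pm s/2$ about the midpoint. So the left-hand side is at most $(n-1)s+o(s)$, and \eqref{lip:eq} follows by subdividing the segment.

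Choose a $\Gamma$-equivariant Borel map $q\colon\Mt\to\Mt$ which moves points by at most $1$, sends each $P$ into itself, and takes finitely many values on each compact set. To obtain one, partition $\bb M$ and $M\setminus\bb M$ into a locally finite family of small Borel sets, lift them, and collapse each lift to one of its points. Define
$$
\mu(x)=q(x)\ \text{ if }x\in{\rm int}\,\Mt,\qquad
\mu(x)=q_*\lambda_{p(x)}\ \text{ if }x\in H_P.
$$
This is a diffusion on $\HH^n$. The support of $\mu(x)$ lies within distance $\rho+1$ of $p(x)$. Since $q_*$ does not increase norms, \eqref{lip:eq} gives
\begin{equation}\label{lip2:eq}
\|\mu(x)-\mu(x')\|\leq(n-1)\,d(p(x),p(x'))\qquad(x,x'\in H_P).
\end{equation}
No injectivity radius enters this estimate.

\subsection{Smearing}
Let $G$ be the full isometry group of $\HH^n$, and let $\epsilon\colon G\to\{\pm1\}$ be the orientation character. The group $G$ is unimodular. We normalize its Haar measure so that every orbit map $g\mapsto gx$ pushes it forward to the hyperbolic volume. The induced measure on $\Gamma\backslash G$ is right-invariant.

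Let $\sigma_R$ be a positively oriented regular simplex with centre $o$ and vertices $x_0,\dots,x_n$ at distance $R$ from $o$. Set
$$
\Phi(g)=\epsilon(g)\,\mu(gx_0)\wedge\dots\wedge\mu(gx_n)\in\mathcal C_n,\qquad
\zeta_R=\int_{\Gamma\backslash G}\Phi(g)\,dg .
$$

\begin{prop}\label{cycle:prop}
The chain $\zeta_R$ is a well-defined cycle, and $c_f(\zeta_R)=\vol(\sigma_R)$.
\end{prop}

\begin{proof}
If $d(go,\Mt)>R$, all the points $gx_i$ lie in one $H_P$. If $d(go,\Mt)\leq R$ and $p(go)$ lies at depth greater than $2R+\rho+1$ in one of the horoballs, then this horoball contains all the $gx_i$ and the supports of all the $\mu(gx_i)$. In both cases $\Phi(g)$ vanishes, and so do its faces and the terms of \eqref{prism:eq} for the tuple $(gx_0,\dots,gx_n)$.

The remaining elements form a compact subset of $\Gamma\backslash G$. On this subset $\Phi$ is bounded and takes values in a finite-dimensional subspace of $\mathcal C_n$. So $\zeta_R$ is well defined, and all the integrals below converge.

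Let $s_i$ be the reflection fixing $x_j$ for every $j\neq i$. The substitution $g\mapsto gs_i$ preserves the measure, changes the sign of $\epsilon(g)$, and fixes $gx_j$ for $j\neq i$. Hence the $i$-th face of $\Phi(g)$ has integral zero, and $\zeta_R$ is a cycle. For the same reason $\epsilon(g)h(gx_0,\dots,\widehat{gx_i},\dots,gx_n)$ has integral zero. By \eqref{prism:eq} and Fubini's theorem,
$$
c_f(\zeta_R)=\int_{\Gamma\backslash G}\epsilon(g)\,c_f(gx_0,\dots,gx_n)\,dg
=\int_{\sigma_R}\int_{\Gamma\backslash G}f(gy)\,dg\,dy=\vol(\sigma_R).\qedhere
$$
\end{proof}

\section{Proof of the main theorem}\label{main:sec}

It remains to bound $\|\zeta_R\|$ independently of $R$.

\subsection{Simplices centred outside the manifold}
Define $t_n>0$ by $\sinh t_n=2n-1$. Then $e^{t_n}\leq2\sinh t_n+1<4n$.

\begin{lemma}\label{outside:lemma}
Let $y\in H_P$ be at distance $t$ from $P$. The average of $\|\Phi(g)\|$ over the isometries with $go=y$ is at most
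$$
\frac{n+1}{2\cosh^{n-1}t}\,\min\{1,e^{t_n-t}\}.
$$
\end{lemma}

\begin{proof}
We use the hyperboloid model. Let $\nn$ be the unit vector with $H_P=\{x:\langle x,\nn\rangle\geq0\}$, so that $y=\cosh t\;p(y)+\sinh t\;\nn$. Let $\alpha_i$ be the angle at $y$ between the direction of $gx_i$ and the direction pointing towards $P$. Then
\begin{equation}\label{height:eq}
\langle gx_i,\nn\rangle=\cosh R\sinh t-\sinh R\cosh t\cos\alpha_i .
\end{equation}
If $gx_i\in H_P$, we also have
\begin{equation}\label{foot:eq}
\sinh d(p(gx_i),p(y))=\frac{\sinh R\sin\alpha_i}{\sqrt{1+\langle gx_i,\nn\rangle^2}} .
\end{equation}

If $\Phi(g)\neq0$, some $gx_i$ lies outside $H_P$, and so $\cos\alpha_i>\tanh t$ by \eqref{height:eq}. The direction of each $gx_i$ is uniformly distributed on the unit sphere at $y$. Substituting $\cos\alpha=\tanh u$ in the density $\sin^{n-2}\alpha\,d\alpha$, we find that the event $\cos\alpha_i>\tanh t$ has probability
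$$
\frac{\int_t^\infty\cosh^{1-n}u\,du}{2\int_0^\infty\cosh^{1-n}u\,du}\leq\frac1{2\cosh^{n-1}t}.
$$
Here we used $\cosh(t+u)\geq\cosh t\cosh u$. Since $\|\Phi(g)\|\leq1$, it now suffices to show that $\|\Phi(g)\|\leq e^{t_n-t}$ when $t\geq t_n$ and, say, $\cos\alpha_0>\tanh t$.

The directions of two distinct vertices form an obtuse angle at $y$. Hence for $i\neq0$ we have $\alpha_i>\pi/2-\alpha_0$, and so $\cos\alpha_i<\sin\alpha_0<1/\cosh t$. By \eqref{height:eq},
$$
\langle gx_i,\nn\rangle\geq\sinh R\,(\sinh t-1)>0 .
$$
Thus $gx_i\in H_P$, and \eqref{foot:eq} gives $d(p(gx_i),p(y))\leq1/(\sinh t-1)$. Applying \eqref{wedge:eq} and \eqref{lip2:eq} to $gx_1$ and $gx_2$, we obtain
$$
\|\Phi(g)\|\leq\frac{2(n-1)}{\sinh t-1}\leq e^{t_n-t},
$$
because $\sinh t-1\geq e^{t-t_n}(\sinh t_n-1)$.
\end{proof}

\subsection{Conclusion}
The elements of $\Gamma\backslash G$ with $go\in\Mt$ contribute at most $\vol(M)$ to $\|\zeta_R\|$. By Lemma~\ref{outside:lemma}, the others contribute at most
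$$
\vol(\bb M)\,\frac{n+1}2\int_0^\infty\min\{1,e^{t_n-t}\}\,dt=\frac{n+1}2(t_n+1)\vol(\bb M)\leq C_n\vol(\bb M).
$$
Lemma~\ref{class:lemma} and Proposition~\ref{cycle:prop} now give
$$
\vol(\sigma_R)\,\|M\|\leq\vol(M)+C_n\vol(\bb M).
$$
As $R\to\infty$, the simplices $\sigma_R$ exhaust the interior of a regular ideal simplex, so $\vol(\sigma_R)\to v_n$. This proves Theorem~\ref{main:teo}.

\section{Lower bounds}\label{lower:sec}

In this section $\bb M$ is compact and non-empty. We denote by $\nn$ the outward unit normal along $\bb\Mt$.

\subsection{Admissible cochains}
Fix $\vare>0$, and choose cusp neighbourhoods of total volume at most $v_n\vare$. Take a fundamental cycle $z=\sum a_\sigma\sigma$ of $(M,E)$ of norm at most $\|M\|+\vare$. We will only evaluate alternating $\Gamma$-invariant functions of the vertices on $z$ and on $\bb z$. So we may regard each $\sigma$ as an oriented geodesic simplex in $\Mt$, and assume that $a_\sigma>0$.

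Call $\sigma$ \emph{positive} if it is non-degenerate and positively oriented. Put $\delta(\sigma)=1-\vol(\sigma)/v_n$ if $\sigma$ is positive, and $\delta(\sigma)=1$ otherwise. Call $\sigma$ \emph{big} if $\delta(\sigma)\leq\delta_n$. If $f$ is the indicator function of $M\setminus E$, then $c_f(\sigma)\leq v_n(1-\delta(\sigma))$ for every $\sigma$. Hence \eqref{degree:eq} yields
\begin{equation}\label{defect:eq}
D:=\sum a_\sigma\delta(\sigma)\leq\Delta(M)+2\vare .
\end{equation}

An alternating $\Gamma$-invariant function $b$ of the $(n-1)$-simplices of $\Mt$ is \emph{admissible} if it has the following properties:
\begin{itemize}
\item $|b|\leq1$;
\item $b$ vanishes on degenerate simplices and on simplices with no vertex in $\bb\Mt$;
\item $b=1$ on the positively oriented simplices of each boundary hyperplane.
\end{itemize}

\begin{lemma}\label{adm:lemma}
If $b$ is admissible, then
$$
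\|\bb M\|\leq\sum_{\sigma\ \rm positive}a_\sigma b(\bb\sigma)+(n+1)\sum_{\sigma\ \rm not\ positive}a_\sigma .
$$
\end{lemma}

\begin{proof}
Define $b'$ to be the signed volume divided by $v_{n-1}$ on simplices contained in a boundary hyperplane, and $b'=b$ on all other simplices. The chain $\bb z$ is the sum of a fundamental cycle of $\bb M$ and a chain in the cusps. Therefore $b'(\bb z)=\vol(\bb M)/v_{n-1}=\|\bb M\|$.

We always have $b'(\bb\sigma)\leq n+1$. If $\sigma$ is positive, a face of $\sigma$ lying in $\bb\Mt$ is positively oriented there, so $b'\leq1=b$ on that face. Hence $b'(\bb\sigma)\leq b(\bb\sigma)$.
\end{proof}

For a non-degenerate oriented $(n-1)$-simplex $\tau$, let $\nu_\tau$ be the unit normal field determined by its orientation. We use the convention for which the faces of a positive simplex receive their outward normals.

\subsection{Dimension three}

\begin{lemma}\label{normals:lemma}
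Let $x\in\HH^3$ be a vertex of a non-degenerate tetrahedron $\sigma$ of volume $(1-\delta)v_3$. Let $\nu_1,\nu_2,\nu_3$ be the outward unit normals at $x$ of the faces containing $x$. Then
$$
|\nu_1+\nu_2+\nu_3|\leq6\sqrt\delta .
$$
\end{lemma}

\begin{proof}
Pushing the other vertices to infinity along the edges through $x$ preserves the $\nu_i$ and increases the volume. So we may assume that these vertices are ideal points $\xi_1,\xi_2,\xi_3$. We may also assume that $\delta<1/4$, since otherwise the bound is trivial.

Let $\alpha_i$ be the dihedral angle along $x\xi_i$, and suppose that $\alpha_3$ is the largest of the three. Put $2s=\alpha_1+\alpha_2+\alpha_3-\pi>0$. Let $\xi_i'$ be the image of $\xi_i$ under the point reflection in $x$, and let $\sigma_i$ be obtained from $\sigma$ by replacing $\xi_i$ with $\xi_i'$.

The union $\sigma\cup\sigma_i$ is an ideal tetrahedron having $\alpha_i$ as a dihedral angle. Therefore $\vol(\sigma_i)\leq\delta v_3$, and Lemma~\ref{ideal:lemma} gives
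\begin{equation}\label{angles:eq}
|\alpha_i-\pi/3|\leq\tfrac{2\pi}3\sqrt\delta<\pi/3 .
\end{equation}

The ideal tetrahedron $T$ with vertices $\xi_1',\xi_2,\xi_3,\xi_3'$ is the union of $\sigma_1$ and the point reflection of $\sigma_2$. So $\vol(T)\leq2\delta v_3$. The dihedral angles of $\sigma_1$ along $x\xi_1'$, $x\xi_2$, $x\xi_3$ are $\alpha_1$, $\pi-\alpha_2$, $\pi-\alpha_3$. At each ideal vertex the three angles sum to $\pi$, and this forces the angles along $\xi_2\xi_3$ and $\xi_1'\xi_3$ to be $s$ and $\alpha_3-s$. Thus $T$ has angles $s$, $\alpha_3-s$, $\pi-\alpha_3$. By Lemma~\ref{ideal:lemma}, the smallest of them is at most $\frac{2\pi}3\delta<\pi/6$.

By \eqref{angles:eq} we have $\pi-\alpha_3>\pi/3$ and $s<\pi/2$. Since $\alpha_3\geq(\pi+2s)/3$, we also have $\alpha_3-s\geq(\pi-s)/3>\pi/6$. Hence $s\leq\frac{2\pi}3\delta$.

Finally, $-2\cos\alpha\leq-1+\sqrt3(\alpha-\frac\pi3)+(\alpha-\frac\pi3)^2$ for every $\alpha$. Therefore
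$$
|\nu_1+\nu_2+\nu_3|^2=3-2\sum_i\cos\alpha_i\leq2\sqrt3\,s+\sum_i\Big(\alpha_i-\frac\pi3\Big)^2\leq\Big(\frac{4\pi}{\sqrt3}+\frac{4\pi^2}3\Big)\delta<36\,\delta.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower:teo}(1)]
For a non-degenerate triangle $\tau$, set
\begin{equation}\label{b:eq}
b(\tau)=\frac13\sum_x\langle\nu_\tau(x),\nn(x)\rangle,
\end{equation}
where $x$ ranges over the vertices of $\tau$ lying in $\bb\Mt$. This defines an admissible cochain. If $\sigma$ is positive, we group the terms of $b(\bb\sigma)$ by vertices and apply Lemma~\ref{normals:lemma} to get
\begin{equation}\label{db:eq}
b(\bb\sigma)\leq\tfrac43\cdot6\sqrt{\delta(\sigma)}=8\sqrt{\delta(\sigma)} .
\end{equation}
The other simplices have $\delta(\sigma)=1$. By Lemma~\ref{adm:lemma} and the Cauchy--Schwarz inequality,
$$
\|\bb M\|\leq8\sum a_\sigma\sqrt{\delta(\sigma)}\leq8\sqrt{(\|M\|+\vare)D}.
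$$
Now use \eqref{defect:eq} and let $\vare\to0$.
\end{proof}

The examples will require a localized form of this inequality. We write $\Fr\,U$ for the frontier of a subset $U$ of the topological space $M$.

\begin{prop}\label{local:prop}
There are universal constants $K,R_1$ such that, if $M$ is a compact hyperbolic $3$-manifold and $U\subseteq M$ is a closed set containing $\bb M$, then
$$
\|\bb M\|\leq K\Big(\sqrt{\Delta(M)\vol(U)}+\Delta(M)+\vol\big(N_{R_1}(\Fr\,U)\big)\Big).
$$
\end{prop}

\begin{proof}
For a closed set $Y\subseteq M$, let $a(Y)$ be the sum of the coefficients of the big simplices whose incentre projects into $Y$. Let $f$ be the indicator function of $N_{r_0}(Y)\setminus\bb M$, and let $\beta$ be the volume of a ball of radius $r_0$. By Lemma~\ref{big:lemma}, $c_f(\sigma)\geq\beta$ for the simplices counted in $a(Y)$. For all simplices, $c_f(\sigma)\geq-v_3\delta(\sigma)$. So \eqref{degree:eq} gives
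\begin{equation}\label{count:eq}
\beta\,a(Y)\leq\vol(N_{r_0}(Y))+v_3D .
\end{equation}

Let $b_U(\tau)$ be given by \eqref{b:eq} if the incentre of $\tau$ projects into $U$, and set $b_U(\tau)=0$ otherwise. This cochain is admissible. Suppose that $\sigma$ is big and that its incentre projects outside $N_{R_0}(\Fr\,U)$. Then the incentres of $\sigma$ and of its four faces project either all into $U$ or all into its complement. In the first case $b_U(\bb\sigma)=b(\bb\sigma)$, and in the second $b_U(\bb\sigma)=0$.

The simplices which are not big have total weight at most $D/\delta_3$. Therefore Lemma~\ref{adm:lemma}, inequality \eqref{db:eq} and the Cauchy--Schwarz inequality give
$$
\|\bb M\|\leq8\sqrt{a(U)D}+4a\big(N_{R_0}(\Fr\,U)\big)+4D/\delta_3 .
$$
Put $R_1=R_0+r_0$ and $V_1=\vol(N_{R_1}(\Fr\,U))$. By \eqref{count:eq},
$$
\beta\,a(U)\leq\vol(U)+V_1+v_3D,\qquad \beta\,a\big(N_{R_0}(\Fr\,U)\big)\leq V_1+v_3D .
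$$
Substitute these bounds, use $\sqrt{V_1D}\leq V_1+D$, and let $\vare\to0$.
\end{proof}

\subsection{Higher dimensions}
As in \cite{BFP2}, the obstruction here is that dihedral angles of big simplices cannot add up to $\pi$.

\begin{proof}[Proof of Theorem~\ref{lower:teo}(2)]
Let $J=\{0\}\cup(\frac\pi3,\frac\pi2)\cup(\frac{2\pi}3,\pi)$. If $\theta\in J$, $\alpha\in(\frac\pi3,\frac\pi2)$ and $\theta+\alpha\leq\pi$, then $\theta+\alpha\in J$. Put $\psi(\theta)=1_J(\theta)-1_J(\pi-\theta)$ and, for non-degenerate $\tau$,
$$
b(\tau)=\frac1n\sum_e\psi\big(\angle_e(\nu_\tau,\nn)\big).
$$
Here $e$ ranges over the $(n-2)$-faces of $\tau$ contained in a boundary hyperplane, and the angle is measured at any point of $e$. Since $\psi(0)=1$ and $\psi(\pi-\theta)=-\psi(\theta)$, this cochain is admissible.

Let $\sigma$ be big, and let $e$ be an $(n-2)$-face of $\sigma$ in a boundary hyperplane, with dihedral angle $\alpha$. Since $\sigma\subseteq\Mt$, the outward normals of the two facets containing $e$ make angles $\theta,\theta'$ with $\nn$ such that $\theta+\theta'+\alpha=\pi$. By Lemma~\ref{big:lemma},
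$$
\psi(\theta)+\psi(\theta')=\big(1_J(\theta)-1_J(\theta+\alpha)\big)+\big(1_J(\theta')-1_J(\theta'+\alpha)\big)\leq0 .
$$
Thus $b(\bb\sigma)\leq0$ for every big $\sigma$. Lemma~\ref{adm:lemma} gives $\|\bb M\|\leq(n+1)D/\delta_n$, and we conclude by \eqref{defect:eq}.
\end{proof}

\section{Three-dimensional examples}\label{ex:sec}

\subsection{Ideal triangulations with annular links}
The following lemma is an instance of Gromov's principle that amenable pieces do not contribute to the simplicial volume \cite{Gr}.

\begin{lemma}\label{amen:lemma}
Let $\overline W$ be a compact oriented $3$-manifold obtained by gluing $L$ truncated tetrahedra along some of their hexagonal faces. Suppose that the truncation triangles form annuli and tori. If a compact hyperbolic manifold $M$ is homeomorphic to a Dehn filling of $\overline W$ along all these tori, then $\|M\|\leq L$.
\end{lemma}

\begin{proof}
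We call \emph{tips} the components of the preimages in $\Mt$ of the annuli and of the filling solid tori. The stabilizer $\Gamma_Z$ of a tip $Z$ is cyclic, possibly trivial. Triangulate $M$ so that the solid tori and all the cells of the truncated tetrahedra are subcomplexes. After ordering the vertices we get a fundamental cycle $z$.

We label each vertex $v$ of the lifted triangulation by a tip $Z(v)$, in an equivariant way. If $v$ lies in a tip, we take that tip. Otherwise $v$ lies in the relative interior of a truncated tetrahedron, of a hexagon, or of an edge joining two truncation triangles. We then choose a corner of this cell and take the tip at that corner. If $v$ lies in a boundary plane $P$, then $Z(v)\subseteq P$.

Choose, equivariantly, a $\Gamma_Z$-orbit in each tip $Z$, and for each $v$ a point $x(v)$ in the orbit chosen in $Z(v)$. For a generator $\gamma$ of $\Gamma_{Z(v)}$, set
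$$
\mu_j(v)=\frac1{2j+1}\sum_{|i|\leq j}\gamma^ix(v),
$$
the sum being a sum of Dirac masses. Then $\mu_j$ is a diffusion. If $Z(v)=Z(v')$, then $\|\mu_j(v)-\mu_j(v')\|\to0$ as $j\to\infty$.

Let $\zeta_j\in\mathcal C_3$ be obtained from $z$ by applying $\mu_j$ to all the vertices. This is a cycle. Take $f$ as in Lemma~\ref{class:lemma}. The function $h$ vanishes on $\bb z$, so \eqref{degree:eq} and \eqref{prism:eq} give $c_f(\zeta_j)=1$.

By \eqref{wedge:eq}, a simplex of $z$ with two equal labels contributes a chain of norm $o(1)$. This applies to all the simplices in the solid tori. In a truncated tetrahedron, the labelling by corners defines a simplicial map of degree one onto the standard tetrahedron. So the simplices labelled by four different corners have algebraic sum one. The total contribution of the truncated tetrahedron is therefore
$$
\mu_j(u_0)\wedge\mu_j(u_1)\wedge\mu_j(u_2)\wedge\mu_j(u_3)+o(1),
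$$
where $u_i$ is a fixed vertex at the $i$-th corner. Hence $\|\zeta_j\|\leq L+o(1)$, and Lemma~\ref{class:lemma} concludes the proof.
\end{proof}

\subsection{The building block}
Take the boundary of the $4$-simplex, remove its vertices $1,\dots,5$, and realize its five facets as regular ideal tetrahedra. The cone angle about each edge is $\pi$. The double cover branched over all the edges is a hyperbolic manifold $X$ with five cusps, tiled by ten regular ideal tetrahedra. It is the complement of the minimally twisted $5$-chain link \cite{DT,MPR}.

The triangles $123$ and $145$ lift to disjoint totally geodesic thrice-punctured spheres $S$ and $F$. Each cusp has a horospherical section made of eight equilateral triangles of side one, and the corresponding horoball neighbourhoods have disjoint interiors. The surface $S$ meets each of the sections $1,2,3$ in one closed geodesic of length $2$, and $F$ does the same for the sections $1,4,5$. The two geodesics in section $1$ cut it into two annuli of four triangles each.

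Let $Q$ be obtained by cutting $X$ along $S\cup F$. This manifold is connected, and has boundary components $S_\pm$ and $F_\pm$. For a suitable choice of signs, its cusp sections are the following six flat annuli:
\begin{itemize}
\item two of width $\sqrt3$, running from $S_-$ to $S_+$;
\item two of width $\sqrt3$, running from $F_-$ to $F_+$;
\item two of width $\sqrt3/2$, one from $S_-$ to $F_+$ and one from $F_-$ to $S_+$.
\end{itemize}

Fix an integer $m\geq2$, to be specified later, and let $w\geq3$, $k\geq1$. Take copies $Q',Q''$ and $Q_{i,j}$ of $Q$, where $1\leq i\leq w$ and $j\in\Z/m$. An arrow labelled $S$ means that $S_+$ in its source is glued by the identity to $S_-$ in its target, and likewise for $F$. Let $W_0$ be defined by the gluings
$$
Q_{i,j}\xrightarrow{S}Q_{i+1,j}\quad(i<w),\qquad Q'\xrightarrow{S}Q''\xrightarrow{S}Q',
$$
$$
Q_{i,j}\xrightarrow{F}Q_{i,j+1}\quad((i,j)\neq(1,0)),\qquad Q_{1,0}\xrightarrow{F}Q',\qquad Q''\xrightarrow{F}Q_{1,1}.
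$$
Then $W_0$ is connected and is tiled by $10(mw+2)$ regular ideal tetrahedra. Its boundary consists of $\Sigma=F_+(Q')\cup F_-(Q'')$ and of the $2m$ surfaces $S_-(Q_{1,j})$ and $S_+(Q_{w,j})$.

Three annuli start on $F_-(Q'')$. Two of them run along the first row and end on $F_+(Q')$. The third passes from $Q''$ to $Q'$ through $S$, and also ends on $F_+(Q')$. The remaining $3m$ annuli of $W_0$ therefore run from some $S_-(Q_{1,j})$ to some $S_+(Q_{w,j'})$. They cross all $w$ rows, so their width is at least $\sqrt3\,w$. We call them \emph{wide}.

Let $Y_k$ be a chain of $k$ copies of $X$ cut along $F$. Glue its two boundary components to those of $\Sigma$, matching $F_+$ with $F_-$, and call the result $W$. This manifold is tiled by
$$
L=10(mw+k+2)
$$
tetrahedra, and its cusp sections are the wide annuli and some tori. So its truncation $\overline W$ is as in Lemma~\ref{amen:lemma}. Apart from the tori, $\bb\overline W$ consists of $2m$ pairs of pants and $3m$ annuli, which form a closed surface of Euler characteristic $-2m$.

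\subsection{Making the boundary geodesic}
We use the following theorem of Futer, Kalfagianni and Purcell \cite[Theorem 1.1]{FKP}. Suppose that some cusps of a hyperbolic $3$-manifold without boundary are filled along slopes of length at least $\ell>2\pi$, measured on disjoint horoball neighbourhoods. Then the result is hyperbolic, and its volume is at least $(1-4\pi^2/\ell^2)^{3/2}$ times the original one. Also, filling decreases volume \cite[Theorem 6.5.6]{Th}.

Double $W_0$ along its geodesic boundary. Each wide annulus doubles to a torus, on which the double of an orthogonal segment has length at least $2\sqrt3\,w$. After shrinking the cusps to make them disjoint, this length is still at least $3w>2\pi$. We fill these $3m$ cusps along these slopes.

Let $U'$ be the truncation of $W_0$, with all the cusp sections removed except the wide annuli. The filled manifold is the double of $U'$. By the standard doubling argument based on Mostow--Prasad rigidity, $U'$ is hyperbolic with geodesic boundary and has half the volume of its double. Since $(1-4\pi^2/9w^2)^{3/2}\geq1-7/w^2$, we get
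\begin{equation}\label{volU:eq}
10v_3(mw+2)\Big(1-\frac7{w^2}\Big)\leq\vol(U')\leq10v_3(mw+2).
\end{equation}

The boundary of $U'$ consists of a closed surface and of the two thrice-punctured spheres of $\Sigma$. Thrice-punctured spheres are rigid, so we can glue $Y_k$, with its original metric, to $U'$ by isometries, as in \cite{Ad}. The result is a hyperbolic manifold $M'$ with compact boundary and with compactification $\overline W$. It contains $\Sigma$ as a totally geodesic surface of area $4\pi$. By \eqref{volU:eq},
\begin{equation}\label{volM:eq}
\vol(M')=\vol(U')+10kv_3\asymp mw+k,\qquad 0\leq L-\frac{\vol(M')}{v_3}\leq\frac{140m}w .
\end{equation}

We finally fill all the cusps of $M'$ along very long slopes. Thurston's hyperbolic Dehn filling theorem \cite{Th}, applied to the double with symmetric slopes, gives compact hyperbolic manifolds $M$ with geodesic boundary. As the slopes grow, $\vol(M)\to\vol(M')$. Moreover, the complement $M''$ of any fixed open cusp neighbourhoods in $M'$ embeds in $M$, taking $\bb M'$ to $\bb M$, by a map $\iota$ whose bi-Lipschitz constant tends to one.

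Put $U=\iota(U'\cap M'')$. This closed set contains $\bb M$, and its frontier lies in the image of $\Sigma\cap M''$ and of the cusp tori. Once the bi-Lipschitz constant is below $2$, a point of $N_{R_1}(\Fr\,U)$ either lies outside $\iota(M'')$, or is the image of a point within distance $2R_1$ of $\Sigma$ or of the removed cusps. We also have
$$
\vol(N_{2R_1}(\Sigma))\leq8\pi\int_0^{2R_1}\cosh^2t\,dt .
$$
By first choosing the cusps deep and then the slopes long, we can therefore arrange that
\begin{equation}\label{fill:eq}
|\vol(M)-\vol(M')|\leq\frac{v_3}w,\qquad\vol(U)\leq2\vol(U'),\qquad\vol(N_{R_1}(\Fr\,U))\leq K_1,
\end{equation}
where $K_1=1+16\pi\int_0^{2R_1}\cosh^2t\,dt$ does not depend on $m,w,k$. We let $M_{w,k}$ be such a filling.

\subsection{Proof of Theorem~\ref{ex:teo}}
Fix $m\geq2$ with $2m\geq KK_1$, where $K$ is the constant of Proposition~\ref{local:prop}, and write $M=M_{w,k}$. The boundary of $M$ has area $4\pi m$, so $\|\bb M\|=4m$. By \eqref{volM:eq} and \eqref{fill:eq}, $\vol(M)\asymp w+k$.

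Lemma~\ref{amen:lemma} gives $\|M\|\leq L$. Hence, again by \eqref{volM:eq} and \eqref{fill:eq},
$$
\Delta(M)\leq\frac{140m+1}w .
$$
On the other hand $\vol(U)\leq40v_3mw$, by \eqref{volU:eq} and \eqref{fill:eq}. Proposition~\ref{local:prop} and the choice of $m$ now give
$$
2m\leq K\Big(\sqrt{40v_3mw\,\Delta(M)}+\Delta(M)\Big).
$$
It follows that
$$
\Delta(M)\geq\min\Big\{\frac mK,\ \frac m{40v_3K^2w}\Big\}.
$$
Thus $\Delta(M)\asymp1/w$, and Theorem~\ref{ex:teo} is proved.

\end{document}
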